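\documentclass[runningheads,envcountsame,a4paper]{llncs}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\title{On the maximal number of distinct squares in a finite word}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The maximal number of distinct squares}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We prove that a word of length $n$ has at most $\lceil n+1-\sqrt n-\log_2\sqrt n\,\rceil$ distinct nonempty square factors, as conjectured by Brlek and Li in 2023. More precisely, for large $n$, the maximal number of distinct squares lies between $n-\sqrt{19n/6}-O(1)$ and $n-\sqrt{15n/14}+4$. It is therefore $n-\Theta(\sqrt n)$, whereas the best previous upper bound was $n-\Theta(\log n)$.
\end{abstract}

\section{Introduction}

Repetitions are among the oldest subjects of combinatorics on words, and the simplest of them are the squares, that is, the words $uu$. Let $S(w)$ be the number of distinct \emph{nonempty} squares occurring in a word $w$ of length $n$ with $\sigma$ distinct letters.

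Fraenkel and Simpson~\cite{FS} showed that $S(w)<2n$, conjectured that $S(w)<n$, and built binary words with $n-\sqrt{25n/6}+O(1)$ squares. The upper bound was lowered by Ilie~\cite{Ilie}, Lam~\cite{Lam}, Deza, Franek and Thierry~\cite{DFT} and Thierry~\cite{Thierry}. Brlek and Li~\cite{BL} then settled the conjecture by proving $S(w)\le n-\sigma$ with the help of Rauzy graphs. Their method has been extended to higher powers~\cite{LPR} and to circular words~\cite{Hamai}. In~\cite{BL2} they obtained the bound $n-\Theta(\log n)$ and conjectured inequality~\eqref{eq:conj} below. The best bound so far, due to Tomita, Guo and I~\cite{TGI}, is $n-\sigma-\log_2n+O(\log(\sigma+\log n))$ for $n\ge2(\sigma+\log_2n)$. Thus the smallest value of $n-S(w)$ was only known to lie between the orders $\log n$ and $\sqrt n$. We prove the following theorems.

\begin{theorem}\label{th:conj}
Every word $w$ of length $n\ge1$ satisfies
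\begin{equation}\label{eq:conj}
S(w)\le\big\lceil n+1-\sqrt n-\log_2\sqrt n\,\big\rceil .
\end{equation}
Moreover, if $w$ has $\sigma\ge2$ distinct letters and $N=n-2\sigma+4\ge1$, then
$$S(w)\le\big\lceil n-\sigma+3-\sqrt N-\log_2\sqrt N\,\big\rceil .$$
\end{theorem}

For long words even the conjectured bound is not attained.

\begin{theorem}\label{th:upper}
Every word $w$ of length $n\ge1$ satisfies $S(w)\le n-\sqrt{15n/14}+4$.
\end{theorem}

The construction of Fraenkel and Simpson can be improved as well.

\begin{theorem}\label{th:lower}
For every $n$ there is a binary word $w$ of length $n$ such that $S(w)\ge n-\sqrt{19n/6}-O(1)$.
\end{theorem}

These results determine the order of the second term. They do not determine its constant, which is left between $1.035$ and $1.78$.

The proof has three steps. We first recall that the Rauzy graphs of $w$ have $n$ independent cycles in total, and that squares can be charged to small circuits. Each conjugacy class of circuits leaves at least one cycle uncharged. The new step is to study a long circuit in a graph whose cycles are all generated by small circuits. We show that such a circuit contains highly periodic factors, and deduce that a class of length $P$ leaves about $P/4$ further cycles uncharged. Finally, $K$ classes of length at most $P$ carry about $KP$ squares at most, and the loss $K+P/4$ is at least $\sqrt{KP}$.

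\section{Preliminaries}

Positions in a word start at $0$. We write $z[i..j)$ for $z[i]\cdots z[j-1]$, $z[i..j]$ for $z[i..j+1)$, and $z[i..]$ for the suffix starting at $i$. The alphabet is totally ordered and words are compared lexicographically. We say that $f$ \emph{exceeds $g$ at index $i$} if $f[0..i)=g[0..i)$ and $f[i]>g[i]$. A word is \emph{unbordered} if none of its nonempty proper prefixes is a suffix. A \emph{Lyndon word} is a primitive word that is the least of its conjugates.

For a nonempty word $z$, let $\bar z$ be the bi-infinite word given by $\bar z[i]=z[i\bmod|z|]$. The \emph{$\ell$-window of $z$ at $i$} is $\bar z[i..i+\ell)$. We use three classical facts.

\begin{lemma}[\cite{Lothaire}, Chapter 5]\label{lyndon}
A nonempty word $z$ is a Lyndon word if and only if each of its nonempty proper suffixes exceeds $z$ at some index. In particular, Lyndon words are unbordered. If $z=uv$ is a Lyndon word and $v$ is its least nonempty proper suffix, then $u$ and $v$ are Lyndon words.
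\end{lemma}

\begin{lemma}[Fine and Wilf~\cite{FW}]\label{finewilf}
If $x$ and $y$ are distinct Lyndon words, every common factor of $\bar x$ and $\bar y$ has length at most $|x|+|y|-2$.
\end{lemma}

The \emph{cycle space} of an oriented graph consists of the real combinations of edges whose inflow and outflow agree at every vertex. The \emph{support} of such a combination is the set of edges with a nonzero coefficient.

\begin{lemma}[\cite{Berge}, Chapter 4]\label{berge}
The cycle space of a weakly connected graph with $l$ edges and $s$ vertices has dimension $l-s+1$.
\end{lemma}

\section{Rauzy graphs and small circuits}

Fix a word $w$ of length $n\ge1$, and let $C_w(\ell)$ be its number of factors of length $\ell$. For $1\le\ell\le n$, the Rauzy graph of \emph{level} $\ell$ has the factors of length $\ell$ as edges, each going from its prefix to its suffix of length $\ell-1$. (This is $\Gamma_{\ell-1}(w)$ in~\cite{BL}.) It is weakly connected, so its cycle space $Z_\ell$ has dimension $\chi_\ell=C_w(\ell)-C_w(\ell-1)+1$, and
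$$\chi_1+\dots+\chi_n=n .$$

For a Lyndon word $z$, let $m(z)$ be the largest $\ell\ge0$ such that all $\ell$-windows of $z$ are factors of $w$. A factor of $\bar y$ of length $|y|+\ell-1$ contains all $\ell$-windows of $y$. Hence:
\begin{equation}\label{eq:transfer}
\parbox{0.85\textwidth}{if $\bar z$ and $\bar y$ have a common factor of length $|y|+\ell-1$ and $\ell\le m(z)$, then $m(y)\ge\ell$.}
\end{equation}
We call $z$ a \emph{root} if $m(z)\ge|z|$. Let $K$ be the number of roots and $P$ their maximal length. For $1\le\ell\le m(z)$, the windows of $z$ form a closed walk of level $\ell$, with vector
$$\gamma_\ell(z)=\sum_{0\le i<|z|}\bar z[i..i+\ell)\in Z_\ell .$$
If $|z|\le\ell\le m(z)$, this walk has $|z|$ distinct edges, and we call it a \emph{small circuit}. Let $\delta_\ell$ be $\chi_\ell$ minus the number of small circuits of level $\ell$. The level is \emph{regular} if $\delta_\ell=0$. Level $1$ is always regular.

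The independence in the next lemma and the charging argument of Lemma~\ref{count} are due to Brlek and Li~\cite{BL,BL2}. We follow the formulation by Lyndon words of~\cite{TGI}.

\begin{lemma}\label{least}
The small circuits of level $\ell$ are independent, so $\delta_\ell\ge0$. Suppose that $\ell$ is regular, and let $E$ be the least word in the support of a nonzero $\xi\in Z_\ell$.
\begin{enumerate}[(1)]
\item There is a unique Lyndon word $x$ with $|x|\le\ell$ and $E=\bar x[0..\ell)$, and it satisfies $m(x)\ge\ell$.
\item Every factor $f$ of a word in the support of $\xi$ satisfies $f\ge E[0..|f|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The least $\ell$-window of a Lyndon word $x$ is the one at $0$. If $|x|\le\ell$, this window determines $x$, because Lyndon words are unbordered. So in a nontrivial combination of small circuits, the least of these windows does not cancel. This gives the independence. At a regular level $\xi$ is such a combination, and (1) follows. A word of the support is a window of some $x'$ in the combination, so its factor $f$ is a prefix of a window of $x'$. That window is at least $E$, which gives (2). \qed
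\end{proof}

We shall mostly use (2) in the following form:
\begin{equation}\label{eq:marker}
\parbox{0.85\textwidth}{at a regular level, if every word in the support of $\xi\in Z_\ell$ exceeds $M$ at some index, then none of these words contains $M$.}
\end{equation}

A small circuit of $z$ at a level $\ell>|z|$ is \emph{even} or \emph{odd} according to the parity of $\lceil\ell/|z|\rceil$. The circuit at level $|z|$ is neither. Let $e(z)$ and $\lambda(z)$ be the numbers of even and odd circuits of $z$. The levels above $|z|$ come in blocks of $|z|$, alternately even and odd. Therefore $e(z)\le|z|+\lambda(z)$, and
\begin{equation}\label{eq:odd}
\parbox{0.85\textwidth}{if $\ell\le m(z)$, then $z$ has at least $(\ell-2|z|)/2$ odd circuits at levels in $(2|z|,\ell]$.}
\end{equation}
Put
$$\Lambda=\sum_\ell\delta_\ell+\sum_z\lambda(z),\qquad D=K+\Lambda ,$$
where $z$ runs over the roots.

\begin{lemma}\label{count}
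We have $S(w)\le\sum_ze(z)=n-D$.
\end{lemma}

\begin{proof}
The equality follows from $\sum\chi_\ell=n$. Every nonempty square is a $2ip$-window of a unique Lyndon word $z$, with $p=|z|$ and $i\ge1$. Suppose that exactly $c\ge1$ of the $p$ windows of length $2ip$ occur in $w$. A window of length $(2i-1)p+c$ is contained in $p-c+1$ of them, hence in one that occurs. So $m(z)\ge(2i-1)p+c$, and $z$ has at least $c$ even circuits at levels in $((2i-1)p,2ip]$. \qed
\end{proof}

\begin{example}
For $w=aabbaabb$ the numbers $\chi_\ell$ are $2,3,1,1,1,0,0,0$. The roots are $a$, $b$, $ab$, $aabb$, with $m=2,2,2,5$. There is no odd circuit, and level $3$ is the only irregular level. Hence $K=4$, $\Lambda=1$ and $S(w)=3=n-D$.
\end{example}

\begin{lemma}\label{euclid}
Let $x,y$ be distinct Lyndon words of lengths $a\le b$, with $m(x)\ge\ell$ and $m(y)\ge\ell$. Suppose that $\bar x$ and $\bar y$ have a common factor of length $\ell-1$. Then $\ell<a+b$. If $\ell>a$, then $a<b$, and some Lyndon word $r$ satisfies $|r|\le b-a$ and $m(r)\ge\ell-a$.
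\end{lemma}

\begin{proof}
The first claim is Lemma~\ref{finewilf}. Let $\ell>a$. If $a=b$, the common factor makes $x$ and $y$ conjugate, which is impossible. Put $d=b-a$, and let $Y$ be a shift of $\bar y$ carrying the common factor on $[0,\ell-1)$. For $0\le i<\ell-1-a$ we have $Y[i]=Y[i+a]=Y[i-d]$. So $\bar y$ has a factor of period $d$ and length $d+(\ell-a)-1$. Let $r$ be the Lyndon conjugate of the primitive root of $Y[-d..0)$, and apply~\eqref{eq:transfer}. \qed
\end{proof}

\begin{lemma}\label{two}
At a regular level $\ell<P$, two distinct small circuits share a vertex. Their lengths add up to more than $\ell$.
\end{lemma}

\begin{proof}
Let $z$ be a root of length $P$. Since $\gamma_\ell(z)$ is a combination of small circuits, each of its edges lies on one of them. If the small circuits were vertex-disjoint, the walk of $z$ would stay on the circuit of a single root $v$ with $|v|\le\ell$. Any $|v|-1$ consecutive letters of $\bar v$ determine the next one, by counting letters. So $\bar z$ would be a shift of $\bar v$, contrary to the primitivity of $z$. The last claim follows from Lemma~\ref{euclid}. \qed
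\end{proof}

\section{Long circuits at a regular level}\label{sec:long}

Throughout this section, $z$ is a root of length $p$ and $L<p$ is a regular level. We write $\gamma$ for $\gamma_L$, and ``window'' for ``$L$-window''.

By Lemma~\ref{least}(1) applied to $\gamma(z)$, there is a root $x$ with $|x|\le L\le m(x)$ and $z[0..L)=\bar x[0..L)$. Write
$$z=xy,\qquad t=p-L,\qquad h=L-|x|,\qquad q=|y|=h+t .$$
The suffix $y$ exceeds $z$ at some index $k<q$. Then $\bar z$ and $\bar x$ agree on $[0,|x|+k)$, and $\bar z$ has the larger letter at $|x|+k$. In particular $k\ge h$.

Let $\mu$ be the largest index at which a proper suffix of $x$ exceeds $x$, with $\mu=0$ if $|x|=1$. Put $\Delta=\max(0,\mu-k)$. In the rest of the section we assume that
\begin{equation}\label{eq:hyp}
h\ge t-1 .
\end{equation}

\begin{lemma}\label{first}
The word $y$ is a Lyndon word with $m(y)\ge L-\Delta$, and $\bar x$, $\bar y$ have a common factor of length $L-\Delta-1$.
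\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:tail}
\text{for }|x|<i<p,\text{ the suffix }z[i..]\text{ exceeds }z\text{ at an index smaller than }k .
\end{equation}
If $i>|x|+k$, this suffix has length at most $q-k-1\le t-1\le k$, and the claim follows from Lemma~\ref{lyndon}. If $i=|x|+c$ with $1\le c\le k$, the suffix begins with $z[c..k)\,y[k]$, and $z[c..k)\,y[k]>z[c..k]\ge z[0..k-c]$. This proves~\eqref{eq:tail}. Since $y$ and $z$ share their first $k$ letters, $y$ is a Lyndon word.

Let $M=z[0..k+\Delta]$, which is also $\bar x[0..k+\Delta]$, and let $s=\max(0,L-|M|)$. We claim that $\bar z$ and $\bar x$ agree on $[-s,0)$. We may assume $|M|\le L$. In $\gamma(z)-\gamma(x)$ the two windows at $0$ cancel. All other windows of $z$ and of $x$ exceed $M$, by~\eqref{eq:tail} and the definitions of $k$ and $\mu$. By~\eqref{eq:marker}, no word of the support contains $M$. Hence the window of $z$ at $-s$, which ends with $M$, is also a window of $x$. As $M$ occurs in $\bar x$ only at multiples of $|x|$, the claim follows.

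So $\bar z$ agrees with $\bar x$ on $[-s,|x|+k)$. For $-s\le i<k$ this gives $\bar z[i]=\bar z[i+|x|]=\bar z[i-q]$. Since $\bar z[-q..0)=y$, the words $\bar z$ and $\bar y$ agree on $[-s-q,k)$. Finally $s+k\ge L-\Delta-1$, and both assertions follow, the first one by~\eqref{eq:transfer}. \qed
\end{proof}

When $\Delta>0$, the shortfall in Lemma~\ref{first} is compensated by a second periodic factor.

\begin{lemma}\label{second}
Suppose that $\Delta>0$. Write $x=uv$, where $v$ is the least nonempty proper suffix of $x$, and put $j=|u|$, $\beta=|v|$. Then $\beta>\mu$ and $m(u)\ge j+h+\Delta$. Moreover, if $j\ge t$, then $\beta>j+h$.
\end{lemma}

\begin{proof}
The words $u$ and $v$ are Lyndon words. Being the least proper suffix, $v$ exceeds $x$ at index $\mu$. Hence $\beta>\mu$, and $\bar x$ agrees with $\bar u$ on $[0,j+\mu)$. By~\eqref{eq:transfer}, $m(u)\ge\mu+1$. If $j+h\le k$, then $\mu=k+\Delta\ge j+h+\Delta$ and $j\le k-h<t$, so we are done. Assume from now on that $j+h>k$.

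Let $E=v\,\bar x[0..j+h)$ be the window of $x$ at $j$. We check that $E$ is the least word in the support of $\gamma(z)-\gamma(x)$. The windows at $0$ cancel, and the remaining ones are of three kinds.
\begin{itemize}
\item The window of $x$ at $i$, with $0<i<|x|$ and $i\ne j$, is larger than $E$. Indeed, either $x[i..]$ exceeds $v$, or it consists of $v$ followed by a nonempty proper suffix of $x$, and that suffix exceeds $x$.
\item For $0<i<|x|$, the window of $z$ at $i$ is at least the window of $x$ at $i$. For $i=j$ it is strictly larger, because $j+L>|x|+k$.
\item For $|x|\le i<p$, the window of $z$ at $i$ exceeds $z$ at an index at most $k$. Since $k<\mu$, it also exceeds $v$.
\end{itemize}
By Lemma~\ref{least}(2), $E$ does not contain $x[0..\mu]$, which is smaller than $v[0..\mu]$. Therefore
$$j+h\le\mu<\beta ,$$
which proves the last assertion. It also shows that $E=\bar v[0..L)$, so $m(v)\ge L$ by Lemma~\ref{least}(1). Since $v$ is unbordered and $2\beta>|x|$, it occurs in $\bar x$ only at positions congruent to $j$ modulo $|x|$.

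Now let $M'=v\,x[0..k]$. It has length $\beta+k+1\le L$ and is a prefix of $E$. In
$$\xi=\gamma(z)-\gamma(x)+\gamma(v)\in Z_L$$
the word $E$ cancels too. The window of $z$ at $j$ begins with $v\,y[0..k]$, so it exceeds $M'$. All other remaining windows exceed $v$. For those of $x$ and $z$ this follows from the list above and the location of $v$ in $\bar x$, and for those of $v$ from Lemma~\ref{lyndon}. By~\eqref{eq:marker}, no word in the support of $\xi$ contains $M'$.

Put $s'=L-|M'|=j+h-k-1$, so that $0\le s'<j<\beta$. The window of $v$ at $-s'$ ends with $M'$, so it must be a window of $x$, in which $v$ stands at position $j$. Thus $u$ and $v$ have a common suffix of length $s'$, and $\bar x$ agrees with $\bar u$ on $[-s',j+\mu)$. Since $s'+\mu+1=j+h+\Delta\le L$, the bound on $m(u)$ follows from~\eqref{eq:transfer}. \qed
\end{proof}

\section{The length of the roots}

Call a level $\ell<P$ \emph{bare} if no two distinct roots of length at most $\ell$ have total length larger than $\ell$. Bare levels are irregular by Lemma~\ref{two}. Let $B$ be their number. We reserve half a cycle at each bare level for use in Section~\ref{sec:upper}. Accordingly, the \emph{weight} of level $\ell$ is $4\delta_\ell$ plus four times its number of odd circuits, minus $2$ if it is bare. Every irregular level has weight at least $2$, and at least $4$ if it is not bare.

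Let $W(\ell)$ be the total weight of the levels $1,\dots,\ell$, with $W(0)=0$. It is a nondecreasing sequence of even integers, and
\begin{equation}\label{eq:total}
W(n)=4\Lambda-2B\ge4\sum_z\lambda(z).
\end{equation}

\begin{lemma}\label{descent}
If there is a root of length $p\ge3$, then one of the following holds.
\begin{enumerate}[(i)]
\item There is a root of length $p'<p$ such that $W(p-1)-W(p'-1)\ge p-p'$.
\item There is an integer $\rho$ with $1\le\rho\le p/3$ and $W(p-1)-W(2\rho)\ge p-\rho-4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z$ be a root of length $p$, and let $L$ be the largest regular level below $p$. We use the notation of Section~\ref{sec:long}. The $t-1$ levels in $(L,p)$ are irregular. If $h\le t-2$, then $p-|x|=h+t\le2(t-1)$, and (i) holds with $p'=|x|$.

Assume now~\eqref{eq:hyp}, that is, $2t\le q+1$. We have $x\ne y$, as $z$ is unbordered. If $y$ is a root of length at most $L$, then no level in $(L,p)$ is bare, since $|x|+|y|=p$. In that case these levels have total weight at least $4(t-1)$. In each case below we verify that $2\rho\le L$, and we count odd circuits only at levels in $(2\rho,L]$.

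\smallskip\noindent\emph{Case 1: $\Delta=0$.}
Let $a\le b$ be the lengths of $x$ and $y$, so that $p=a+b$ and $2t\le b+1$. By Lemma~\ref{first}, we may apply Lemma~\ref{euclid} with $\ell=L$. If $a=b$, it gives $L\le a$, hence $t\ge a$ and $p=2$, which is excluded.

Suppose that $b\ge2a$, and take $\rho=a$. Then $p\ge3\rho$. Also $L\ge a+(b-1)/2$, so $L\ge2\rho$. By~\eqref{eq:odd} applied to the word of length $a$,
$$W(p-1)-W(2\rho)\ge2(L-2a)+2(t-1)=2p-4a-2\ge p-\rho-2 .$$

Suppose that $a<b<2a$, and put $d=b-a$. Then $t\le a$, so $L\ge b$ and $y$ is a root of length at most $L$. Lemma~\ref{euclid} gives a Lyndon word $r$ of length $\rho\le d$ with $m(r)\ge b-t$. Since $d<a$, we have $p>3\rho$ and $L>2\rho$. The root of length $a$ has an odd circuit at every level in $(2a,L]$, because $L<3a$. There are $\max(0,d-t)$ such levels. Adding the odd circuits of $r$ and using $p=2b-d$, we get
\begin{align*}
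W(p-1)-W(2\rho)&\ge2(b-t-2\rho)+2(d-t)+4(t-1)\\
&=p+3d-4\rho-4\ \ge\ p-\rho-4 .
\end{align*}

\smallskip\noindent\emph{Case 2: $\Delta>0$.}
Take $u,j,\beta$ from Lemma~\ref{second}. Then $p=j+\beta+q$, and $u\ne y$ as $z$ is unbordered. The word $y$ is a root of length at most $L$, since $m(y)\ge L-\Delta$ and
$$L-\Delta=j+\beta+h-\mu+k\ge j+1+2h\ge q .$$
Let $\rho=\min(j,q)$.

If $\beta\ge\max(j,q)$, then $p\ge3\rho$ and $L\ge j+\beta\ge2\rho$. Counting the odd circuits of both $y$ and $u$, we get
\begin{align*}
W(p-1)-W(2\rho)&\ge2(L-\Delta-2q)+2(h+\Delta-j)+4(t-1)\\
&=2p-2j-2q-4=p+\beta-j-q-4\ \ge\ p-\rho-4 .
\end{align*}

If $\beta<\max(j,q)$, the last assertion of Lemma~\ref{second} forces $j<t\le q$. Hence $\rho=j$ and $q>\beta>k\ge t-1\ge j$, so again $p\ge3\rho$ and $L\ge2\rho$. Counting the odd circuits of $u$ alone, we get
$$W(p-1)-W(2\rho)\ge2(h+\Delta-j)+4(t-1)\ge2q-4\ge p-\rho-4 .$$
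Thus (ii) holds in all cases. \qed
\end{proof}

\begin{proposition}\label{growth}
If there is a root of length $p$, then $W(p-1)\ge p-8$.
\end{proposition}

\begin{proof}
Lemma~\ref{descent} and induction on $p$ give at once the weaker bound
\begin{equation}\label{eq:weak}
W(p-1)\ge\tfrac23p-4 .
\end{equation}
We prove the following two statements together, by induction on $\ell<P$:
\begin{enumerate}[(a)]
\item $W(\ell)\ge\ell/2-4$;
\item if there is a root of length $\ell+1$, then $W(\ell)\ge\ell-7$.
\end{enumerate}
Both are trivial for $\ell\le7$. By Lemma~\ref{descent}, statement (b) for $\ell$ follows from (b) for smaller values and from (a) for $2\rho<\ell$. It remains to prove (a).

Suppose that (a) holds for $\ell-1$ and fails for $\ell$. Since $W$ is even and nonnegative, we have $\ell=4i+1$ and $W(\ell)=W(\ell-1)=2i-4$ for some $i\ge2$. So level $\ell$ is regular and has no odd circuit. By Lemma~\ref{two}, two of its small circuits, of lengths $a\le b$ with $a+b\ge4i+2$, share a vertex. By~\eqref{eq:weak} and (b),
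$$b\le\min(3i,\,2i+4).$$
Hence $a\ge i+2$ and $a\ge2i-2$, so $3a>\ell$. As the circuit of length $a$ is not odd, $\ell\le2a$. Thus $a\ge2i+1$, and $d=b-a$ is at most $\min(i-1,3)$.

Since $a\le3i<\ell$, Lemma~\ref{euclid} gives a Lyndon word $r$ with $|r|\le d$ and $m(r)\ge\ell-a$. We have
$$\ell-a-2|r|\ge4i+1-b-d\ge\max(2,\,2i-6).$$
By~\eqref{eq:odd}, $W(\ell)\ge\max(4,4i-12)$, which contradicts $W(\ell)=2i-4$ unless $i=4$. For $i=4$, either $\ell-a-2|r|\ge3$, or else $a=9$, $b=12$ and $|r|=3$. In the first case $r$ has at least two odd circuits below level $\ell$ by~\eqref{eq:odd}. In the second it has odd circuits at levels $7$ and $8$. So $W(\ell)\ge8$, again a contradiction. \qed
\end{proof}

\section{Upper bounds on the number of squares}\label{sec:upper}

The logarithmic term of Theorem~\ref{th:conj} comes from the short roots. Let $F_1=F_2=1,F_3=2,\dots$ be the Fibonacci numbers.

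\begin{lemma}\label{chain}
Suppose that $P\ge2$ and $0\le g\le\sigma-2$. If $\kappa\ge3$ and $2(F_\kappa-1)\le P$, then
$$\sum_z|z|\le g+\big(K-g+B/2-\kappa\big)P+F_{\kappa+2}-1 .$$
\end{lemma}

\begin{proof}
Every letter of $w$ is a root. Discard $g$ letters, and let $p_1\le p_2\le\cdots$ be the lengths of the other roots, with $p_i=P$ for $i>K-g$. Then $p_1=p_2=1$. For $i\ge3$, every level $\ell$ with $p_{i-1}+p_{i-2}\le\ell<p_i$ is bare, and these ranges are disjoint. So $p_i\le p_{i-1}+p_{i-2}+B_i$ with $B_i\ge0$ and $\sum B_i\le B$. It follows that $p_i\le F_i+BF_{i-2}$ for $i\ge3$, whence
$$p_1+\dots+p_\kappa\le F_{\kappa+2}-1+B(F_\kappa-1)\le F_{\kappa+2}-1+BP/2 .$$
We conclude from $\sum_{i\le K-g}(P-p_i)\ge\sum_{i\le\kappa}(P-p_i)$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:conj}]
Let $g=0$ for the first assertion and $g=\sigma-2$ for the second. Put $D'=D-g$ and $s=\sqrt{n-2g}$. By Lemma~\ref{count}, and since $S(w)$ is an integer, it suffices to prove that
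\begin{equation}\label{eq:goal}
D'>s+\log_2s-2 .
\end{equation}
Recall that $n=D+\sum e(z)$ and $e(z)\le|z|+\lambda(z)$. If $P=1$, this gives $n\le2D$. Then $D'\ge s^2/2\ge2s-2$, and~\eqref{eq:goal} holds.

Let $P\ge2$, put $Q=P+1$, and choose $\kappa\ge3$ with $2F_\kappa-1\le Q\le2F_{\kappa+1}-2$. By~\eqref{eq:total}, we have $K+B/2=D-W(n)/4$ and $\sum\lambda(z)\le W(n)/4$. Lemma~\ref{chain} therefore gives
$$s^2\le QD'-(P-1)W(n)/4-\kappa P+F_{\kappa+2}-1 .$$
By Proposition~\ref{growth}, $W(n)\ge P-8$. If~\eqref{eq:goal} fails, we obtain
$$(s-Q/2)^2\le Q\big(\log_2s+\tfrac34-\kappa\big)+F_{\kappa+2}+\kappa-\tfrac{11}2 .$$
Put $c=\log_2\mathrm e$. By concavity, $Q\log_2s\le Q(\log_2Q-1)+2c(s-Q/2)$. Moreover $2c(s-Q/2)-(s-Q/2)^2\le c^2<2.1$. Hence
\begin{equation}\label{eq:absurd}
Q\big(\kappa+\tfrac14-\log_2Q\big)<F_{\kappa+2}+\kappa-3.4 .
\end{equation}
The left side is concave in $Q$, so its minimum on an interval is attained at an endpoint. The following table shows that~\eqref{eq:absurd} is false for $\kappa\le6$.
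$$\begin{array}{|l|c|c|c|c|}
\hline
\kappa&3&4&5&6\\ \hline
\text{range of }Q&\ [3,4]\ &\ [5,8]\ &\ [9,14]\ &\ [15,24]\ \\ \hline
\text{left side at least}\ &4.99&9.6&18.7&35.1\\ \hline
\text{right side}&4.6&8.6&14.6&23.6\\ \hline
\end{array}$$
For $\kappa\ge7$ we have $Q<2F_{\kappa+1}\le42\cdot2^{\kappa-7}$, so $\log_2Q<\kappa-1.6$. The left side is then larger than $1.85(2F_\kappa-1)$. Since $F_{\kappa+2}\le3F_\kappa$ and $\kappa\le0.7F_\kappa$, it is larger than the right side. This contradiction proves~\eqref{eq:goal}. \qed
\end{proof}

For Theorem~\ref{th:upper} we show that the roots cannot all have length close to $P$ and carry about $P$ squares each, because $w$ would have too few factors.

\begin{proof}[of Theorem~\ref{th:upper}]
Put $V=4\Lambda+8$. By Proposition~\ref{growth}, $P\le V$. By the same proposition and~\eqref{eq:odd}, every root $r$ satisfies $4\Lambda\ge|r|-8+2(m(r)-2|r|)$, that is,
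\begin{equation}\label{eq:hub}
2m(r)-3|r|\le V .
\end{equation}
Let $L=\lfloor8V/5\rfloor+1$. Let $\mathcal A$ be the set of roots $z$ with $|z|\ge L/2$ and $m(z)\ge L$, and put $A=|\mathcal A|$.

The circuits of level $L$ of these roots have no edge in common. Otherwise, two of them, of lengths $a\le b$, would give by Lemma~\ref{euclid} a root $r$ with $|r|\le b-a$ and $m(r)\ge L-a$. Then~\eqref{eq:hub} would yield $V\ge2L+a-3b\ge\frac52L-3V$, contrary to the choice of $L$. Consequently
$$\sum_{z\in\mathcal A}|z|\le C_w(L)\le\sum_{\ell\le L}\chi_\ell .$$
The last sum is at most $D$ plus the number of even circuits of level at most $L$. A root $z\in\mathcal A$ has at most $L-|z|$ of these. A root $z\notin\mathcal A$ satisfies $e(z)\le L/2+\lambda(z)$, because either $|z|<L/2$ or $m(z)-|z|<L/2$. Hence the quantity $X=\sum_{z\in\mathcal A}(2|z|-L)$ satisfies
$$X\le2D+(K-A)L/2 .$$
On the other hand $2|z|-L\le2V-L<L/4$, so $2X\le AL/2$. Adding these two inequalities gives $3X\le2D+KL/2$. Therefore
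$$n=D+\sum_ze(z)\le2D+\frac{KL}2+\frac X2\le\frac7{12}KL+\frac73D\le\frac{14}{15}KV+3D .$$
Finally $KV=4K(\Lambda+2)\le(D+2)^2$, so $n\le\frac{14}{15}(D+4)^2$. We conclude by Lemma~\ref{count}. \qed
\end{proof}

\section{Words with many squares}

Let $U_i=a^ib$, where $a$ and $b$ are letters. The words of Fraenkel and Simpson~\cite{FS} are products of the blocks $U_{i+1}U_iU_{i+1}$. Staircases $U_1U_2U_3\cdots$, of the kind considered by Jonoska, Manea and Seki~\cite{JMS}, also have $n-\Theta(\sqrt n)$ squares. Switching from one pattern to the other at the right place does better than either.

\begin{proof}[of Theorem~\ref{th:lower}]
For $2\le k<l$, let
$$w_{k,l}=U_0U_1\cdots U_k\prod_{i=k}^{l-1}U_{i+1}U_iU_{i+1},\qquad|w_{k,l}|=\binom{k+2}2+\sum_{i=k}^{l-1}(3i+5).$$
This word contains the following pairwise distinct squares.
\begin{itemize}
\item The $\lfloor l/2\rfloor$ squares $a^{2j}$ in the last block $U_l$.
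\item The squares $(a^jba^{i-j})^2$. For $1\le i<k$ there are $i$ of them in $U_{i-1}U_iU_{i+1}$. For $k\le i<l$ there are $i+1$ in $U_{i+1}U_iU_{i+1}$. For $i=l$ there are $l-1$ in $U_{l-1}U_lU_{l-1}$.
\item Squares of conjugates of the primitive word $U_iU_{i+1}$, for $k\le i<l$. The factor $U_{i-1}U_iU_{i+1}U_iU_{i+1}$ has period $2i+3$ and length $5i+6$. For $i=l-1$ it contains $l$ such squares. For $i<l-1$ it is followed by $a^i$, which extends the period, and we get $2i+1$ squares.
\end{itemize}
Their total number is
$$\lfloor l/2\rfloor+\binom k2+\sum_{i=k}^{l-1}(3i+2)=|w_{k,l}|-\big(3l-k+1-\lfloor l/2\rfloor\big).$$
Take $k=\lfloor3l/5\rfloor$. Then $|w_{k,l}|=\frac{57}{50}l^2+O(l)$, and the expression in parentheses is $\frac{19}{10}l+O(1)$.

Given a large $n$, choose the least $l$ with $|w_{k,l}|\ge n$, and delete the first $|w_{k,l}|-n=O(l)$ letters. They lie in the prefix $U_0\cdots U_{k-2}$, and exactly one of the listed occurrences starts at each position of this prefix. So each deleted letter destroys at most one listed square. The remaining word has length $n$ and at least $n-\frac{19}{10}l-O(1)=n-\sqrt{19n/6}-O(1)$ squares. \qed
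\end{proof}

We do not know whether the constant $19/6$ is optimal.

\begin{thebibliography}{99}

\bibitem{Berge} Berge, C.: The Theory of Graphs and its Applications. Methuen (1962)

\bibitem{BL} Brlek, S., Li, S.: On the number of squares in a finite word. Combinatorial Theory 5(1), \#3 (2025). arXiv:2204.10204

\bibitem{BL2} Brlek, S., Li, S.: On the number of distinct squares in finite sequences: some old and new results. In: WORDS 2023. Springer (2023)

\bibitem{DFT} Deza, A., Franek, F., Thierry, A.: How many double squares can a string contain? Discrete Appl. Math. 180, 52--69 (2015)

\bibitem{FW} Fine, N.J., Wilf, H.S.: Uniqueness theorems for periodic functions. Proc. Amer. Math. Soc. 16, 109--114 (1965)

\bibitem{FS} Fraenkel, A.S., Simpson, J.: How many squares can a string contain? J. Combin. Theory Ser. A 82, 112--120 (1998)

\bibitem{Hamai} Hamai, R.: An asymptotically tight bound on the number of distinct squares in circular words. arXiv:2609.32084 (2026)

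\bibitem{Ilie} Ilie, L.: A note on the number of squares in a word. Theoret. Comput. Sci. 380, 373--376 (2007)

\bibitem{JMS} Jonoska, N., Manea, F., Seki, S.: A stronger square conjecture on binary words. In: SOFSEM 2014. Springer (2014)

\bibitem{Lam} Lam, N.H.: On the number of squares in a string. AdvOL-Report 2013/2, McMaster University (2013)

\bibitem{LPR} Li, S., Pachocki, J., Radoszewski, J.: A note on the maximum number of $k$-powers in a finite word. Electron. J. Combin. 31 (2024)

\bibitem{Lothaire} Lothaire, M.: Combinatorics on Words. Cambridge University Press (1997)

\bibitem{Thierry} Thierry, A.: A proof that a word of length $n$ has less than $1.5n$ distinct squares. arXiv:2001.02996 (2020)

\bibitem{TGI} Tomita, E., Guo, P., I, T.: Tighter upper bounds on distinct $k$-powers via left Lyndon trees. arXiv:2602.12711 (2026)

\end{thebibliography}

\end{document}
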